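\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bt}{\mathrm{bot}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\eps}{\varepsilon}

\title{Convex polytopes without an electrostatic skeleton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An electrostatic skeleton of a conductor is a positive measure, supported on a null set that does not divide space, which generates the equilibrium potential outside the conductor. Eremenko, Lundberg and Ramachandran constructed a skeleton for every simplex by reflection in the facets, and conjectured that their construction works for every convex polytope in $\R^n$.

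We disprove this conjecture. In every sufficiently high dimension there is even a convex polytope that has no skeleton at all. It is a small perturbation of a prism. The obstruction is found in a scaling limit, where three sheets of the continued potential block each other in cyclic order.
\end{abstract}

\section{Introduction}\label{sec1}

\subsection{Skeletons of a conductor}

Our subject is an inverse problem for a charged conductor in the shape of a convex polytope $K\subset\R^n$, $n\geq3$, with non-empty interior $K^\circ$. We write
\[ U^\nu(z)=\int |z-\zeta|^{2-n}\,d\nu(\zeta) \]
for the Newtonian potential of a positive measure $\nu$. The equilibrium measure $\mu$ of $K$ is the measure on $\partial K$ whose potential $U=U^\mu$ is equal to $1$ on $K$.

An \emph{electrostatic skeleton} of $K$ is a positive measure $\nu$ with support $S\subset K$ such that
\begin{equation}\label{eq:skeleton}
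U^\nu=U \text{ on } \R^n\setminus K,\qquad
\R^n\setminus S \text{ is connected},\qquad
S \text{ has volume zero}.
\end{equation}
In other words, $\nu$ is a motherbody for $\mu$. The last condition is the one in Gustafsson's axioms for motherbodies \cite{Gu}. In \cite{ELR} it is replaced by the requirement that $S$ has no interior points. We will see in Theorem \ref{thm:main} (c) that for $n\geq 3$ this weaker requirement admits degenerate solutions for every polytope.

The aim of the paper is to decide whether every convex polytope has a skeleton. For the volume measure of $K$ in place of $\mu$, the answer is yes in all dimensions \cite{Gu}. For the equilibrium measure we show that the answer is no.

\subsection{Simplices and polygons}

The existence problem was posed by Saff in 2003, in particular for convex polygons with the logarithmic kernel, see \cite{ELR,LT}. Lundberg and Totik \cite{LT} treated regular polygons. Huang \cite{Hu} recently obtained skeletons for convex quadrilaterals with a line of symmetry, and for polygons that satisfy a condition of strict descent.

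The closest earlier work is by Eremenko, Lundberg and Ramachandran \cite{ELR}. They continue $U$ into $K$ by reflection in each facet, and take the envelope of the continuations. This gives a positive measure on a null set with the correct exterior potential. For a simplex, in any dimension, they prove that the support does not divide $\R^n$. They conjecture \cite[Remark 3]{ELR} that the same is true for every convex polytope, and they note that the existence of a skeleton would follow. We show that both the conjecture and this consequence fail when $n$ is large.

\subsection{Sheets and the angular derivative}

Our point of view has a parallel in the work of Criado del Rey and Kuijlaars \cite{CK} on point charges on a sphere. There the motherbody lies on the cuts along which the sheets of a continued Stieltjes transform $\Phi$ are glued. The geometry is read off from the sign of $\operatorname{Im}(z\Phi(z))/\operatorname{Im}z$, and thereby from the graph of $z\Phi$ on the axis of symmetry. The vector equilibrium problem that produces the sheets in \cite{CK} is not needed here, since the reflections of \cite{ELR} supply them. The resemblance is in the way of deciding how they fit together.

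The function $\operatorname{Im}(z\Phi)$ is an angular derivative of the potential, and as such it makes sense in $\R^n$, see \eqref{eq:G} below. Two reflections differ by a rotation, so the angular derivative compares the sheets of two almost coplanar facets. Its behavior at a plane of symmetry gives a function $q$ with the following meaning. Put a shallow roof on a prism and replace its ridge by a narrow facet. Then the sheet of that facet dominates the two sheets of the roof, in the plane of symmetry, where $q$ is less than the scaled half-width of the facet. For large $n$, the function $q$ is close to $s/(1+s^2)$ at depth $s$ on the axis. For a suitable width we therefore meet three regimes.
\begin{itemize}
\item At small depth the sheet of the narrow facet dominates.
\item Around depth $1$ it is covered by the sheets of the roof.
\item Further down it reappears, on an island that is cut off from the facet.
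\end{itemize}
One island does not yet exclude a skeleton, since it can be handed over to other sheets. We arrange three islands in such a way that each must be retained precisely when the next one is not. This is the familiar fact that a directed triangle has no kernel. A similar device gives routing problems without a stable solution in \cite{GSW}.

\section{Statement of results}\label{sec2}

Standard facts of potential theory are used freely, see \cite{AG}.

\subsection{The sheets of a polytope}

Let $L_j$ be the facets of $K$, and let $R_j$ be the reflection in the hyperplane of $L_j$. The \emph{sheets} of $K$ are the functions
\[ u_j=U\circ R_j. \]
They are harmonic in $K^\circ$, with $u_j=1$ on $L_j$ and $0<u_j<1$ on $K\setminus L_j$.

\begin{definition}
A \emph{selection} of a finite family of continuous functions is a continuous function that agrees at every point with some member of the family. The \emph{cell} of a member is the set where it is strictly larger than all other members.
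\end{definition}

We use two elementary facts about selections. First, suppose that on a connected set all members of a subfamily are strictly larger than all remaining members. A selection that agrees with a member of the subfamily at one point then does so at every point of the set. We call this the \emph{gap principle}. Second, along a segment, the difference quotients of a selection of $C^1$ functions obey any upper or lower bound that holds for the derivatives of all members. Indeed, each Dini derivative of the selection is the derivative of a member.

\begin{lemma}\label{lem:selection}
Let $\nu$ be a skeleton of $K$ and put $u=2-U^\nu$ on $K^\circ$.
\begin{enumerate}
\item[\rm (a)] $u$ is a subharmonic selection of the sheets.
\item[\rm (b)] $u=u_j$ on every path in the cell of $u_j$ that ends at a relative interior point of $L_j$.
\item[\rm (c)] If $u(z)=u_k(z)\neq u_j(z)$ for all $j\neq k$, then the component of $\{u=u_k\}$ that contains $z$ has a limit point on $\partial K$.
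\end{enumerate}
\end{lemma}

\begin{proof}
We start as in \cite[Proposition 1]{ELR}. Let $\Omega$ be a component of $K^\circ\setminus S$. A path in $\R^n\setminus S$ leads from $\Omega$ to the exterior of $K$. A small ball around its first point on $\partial K$ misses $S$, meets $K^\circ$ in a subset of $\Omega$, and contains a relative interior point of some $L_j$. By Schwarz reflection and analytic continuation, $u=u_j$ on $\Omega$.

Since $S$ is a null set, $U^\nu$ agrees with one of the $2-u_j$ at almost every point of $K$. The value of $U^\nu$ at a point is the limit of its averages over small balls. Hence $U^\nu$ is bounded, and being superharmonic it belongs to $W^{1,2}_{\rm loc}$. Its essential range on a ball is therefore an interval. On a small ball around $z\in K^\circ$, the essential range of $u$ lies close to the finite set $\{u_j(z)\}$, and so it lies close to a single element of it. Taking averages again, we obtain (a).

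On a small ball around a relative interior point of $L_j$, the functions $U$ and $2-u_j$ are close to $1$, while the other $2-u_k$ stay away from $1$. The same argument gives $u=u_j$ on the part of the ball in $K^\circ$. Then (b) follows from the gap principle.

In (c), $u$ agrees with $u_k$ and with no other sheet on a ball around $z$. This ball meets a component $\Omega$. Then $u=u_k$ on $\Omega$, and we saw that $\overline\Omega$ meets $\partial K$.
\end{proof}

\subsection{A prism in high dimension}

We put $m=n-2$ and write points as $(x,y,t)\in\R^m\times\R\times\R$, with $x'=(x,y)$. The \emph{axis} is the line $x'=0$. Let $\mathbb B$ be the closed unit ball of $\R^{n-1}$. For the equilibrium potential $U$ of a prism $P\times[-H,0]$ that is symmetric in $y$, we define
\begin{equation}\label{eq:tauq}
\tau(x,s)=1-s\frac{U_{yy}}{U_t},\qquad q(x,s)=s\,\tau(x,s),\qquad
\xi(x,s)=x-s\frac{\nabla_xU}{U_t}.
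\end{equation}
Here $s>0$ and the derivatives are taken at $(x,0,s)$, where $U_t<0$.

\begin{theorem}\label{thm:prism}
For every sufficiently large $n$ there is a convex polytope $P$ with $\frac9{10}\mathbb B\subset P\subset\mathbb B$, invariant under permutations and sign changes of the coordinates, such that $P\times[-H,0]$ has the following properties for all $H\in[\frac32,\frac52]$.
\begin{enumerate}
\item[\rm (a)] There is $s_*\in(\frac9{10},\frac{11}{10})$, continuous in $H$, such that $q(0,\cdot)$ increases on $[\frac14,s_*]$ and
\[ q(0,s_*)>\tfrac13,\qquad q_s(0,s_*)=0,\qquad q_{ss}(0,s_*)<0. \]
\item[\rm (b)] For $s\in[\frac14,2]$ the Hessian of $q(\cdot,s)$ at $x=0$ is a negative multiple of the identity.
\item[\rm (c)] On the part of the axis in the prism, the sheets of the lateral facets are strictly smaller than $\max(u_\tp,u_\bt)$, where $u_\tp$ and $u_\bt$ are the sheets of the top and bottom facets.
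\end{enumerate}
\end{theorem}

Theorem \ref{thm:prism} is proved in section \ref{sec3}.

\subsection{The model problem}

The next definition describes the sheets of a perturbed prism in a small window around depth $s_*$.

\begin{definition}\label{def:model}
A \emph{model} in $\R^m$ consists of a number $b\in(0,1)$, a convex polytope $\Pi\subset\{X\in\R^m : |X|^2<2\}$ with non-empty interior, and finitely many affine functions $c_k$. We require that $-2<\max_kc_k\leq1$ on $\Pi$, and that each $c_k$ is strictly larger than the others somewhere in $\Pi$. On
\[ Q=\Pi\times[-8,8]\times[-2,b] \]
we consider the family
\begin{equation}\label{eq:phi}
\varphi_k(X,Z,\sigma)=c_k(X),\qquad \varphi_\pm(X,Z,\sigma)=\pm Z-|X|^2-\sigma^2,
\end{equation}
with pointwise maximum $\varphi_{\max}$. A selection $W$ of this family is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(I)] $W=\varphi_{\max}$ at all points with $\sigma=-2$ and $Z\in\{-8,0,8\}$.
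\item[(II)] If exactly two members take the value $W(p)$ at an interior point $p$, and their gradients at $p$ differ, then $W$ is not equal to their minimum throughout a neighborhood of $p$.
\item[(III)] Let $D\subset\Pi$ be compact and $D'=D\times[-8,8]$. If $W>\varphi_k$ on
\[ \Sigma(D)=(\partial D'\times[0,b])\cup(D'\times\{0\}), \]
then $W\neq\varphi_k$ at every interior point of $D'\times[0,b]$ that lies in the cell of $\varphi_k$.
\end{enumerate}
\end{definition}

Condition (II) reflects the positivity of a skeleton, and (III) the connectedness of the complement of its support.

\begin{theorem}\label{thm:model}
For every $m\geq6$ there is a model in $\R^m$ without an admissible selection.
\end{theorem}

Theorem \ref{thm:model} is proved in section \ref{sec4}.

\subsection{Polytopes without a skeleton}

We come to the main result.

\begin{theorem}\label{thm:main}
There is $n_0$ such that the following hold.
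\begin{enumerate}
\item[\rm (a)] For every $n\geq n_0$ there is a convex polytope in $\R^n$ that has no electrostatic skeleton.
\item[\rm (b)] For this polytope, the closure of the support of the Riesz measure of $\max_ju_j$ in $K^\circ$ divides $\R^n$. Thus the conjecture of \cite{ELR} is false for every $n\geq n_0$.
\item[\rm (c)] The last condition in \eqref{eq:skeleton} cannot be relaxed in (a). For $n\geq3$, every convex polytope carries a positive measure with nowhere dense support that satisfies the first two conditions in \eqref{eq:skeleton}.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} is proved in section \ref{sec5}.

\begin{remark}
The volume of $S$ enters only through Lemma \ref{lem:selection}. That lemma also holds if $S$ is nowhere dense and $U^\nu$ is continuous, by the first paragraph of its proof and continuity. So part (a) excludes such measures as well. For our polytope, the measure in part (c) therefore has a support of positive volume and a discontinuous potential.

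We do not estimate $n_0$, and we make no claim about low dimensions.
\end{remark}

\section{Proof of Theorem \ref{thm:prism}}\label{sec3}

We first work with the round cylinder $\mathbb B\times[-H,0]$, its equilibrium measure $\mu$, and $v(s)=U(0,0,s)$. Constants $c,C>0$ are independent of $n$, of $H\in[\frac32,\frac52]$ and of $s\in[\frac14,2]$.

\subsection{The potential on the axis}

The cylinder contains the flat disk $\mathbb B\times\{0\}$. The equilibrium potential of the disk is given by the classical formula for an ellipsoid, and comparison with it yields
\begin{equation}\label{eq:lower}
v(s)\geq\frac{\int_s^\infty(1+t^2)^{-(n-1)/2}dt}{\int_0^\infty(1+t^2)^{-(n-1)/2}dt}
\geq\frac cn(1+s^2)^{-n/2}.
\end{equation}

\begin{lemma}\label{lem:kappa}
Let $\kappa=-v''/((n-1)v')$. Then $\kappa(s)\to s/(1+s^2)$ in $C^2[\frac14,2]$ as $n\to\infty$, uniformly in $H$.
\end{lemma}

\begin{proof}
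Write $\zeta=(\zeta',-a)$ and $\rho=|\zeta'|$. Then
\[ v(s)=\int(\rho^2+(s+a)^2)^{1-n/2}d\mu,\qquad
-\frac{v'(s)}{n-2}=(1+s^2)^{-n/2}J(s), \]
where
\[ J(s)=\int e^{\psi}d\mu,\qquad \psi=\log(s+a)-\frac n2\log\frac{\rho^2+(s+a)^2}{1+s^2}. \]
The integrands of $v$ and of $-v'/(n-2)$ have a ratio between $c$ and $C$. With $d=a+1-\rho$ we have $|\partial_s^k\psi|\leq C(1+nd)$ for $k=1,2,3$.

Let $\theta=n^{-3/4}$. We estimate the contribution of $\{d>\theta\}$ to $v(s)$. Since $U=1$ at the center of the top, the integral of $\rho^{2-n}d\mu$ over the top is at most $1$. So the top contributes at most $(1+s^2/(1-\theta)^2)^{1-n/2}$. In the same way, the bottom contributes at most $(1+(s+H)^2)^{1-n/2}$. Since $U=1$ along the axis of the cylinder, a horizontal slab of thickness $n^{-1/2}$ has mass at most $(1+1/n)^{n/2}$. So the total mass is at most $C\sqrt n$, and the lateral surface contributes at most $C\sqrt n(1+(s+\theta)^2)^{1-n/2}$.

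In view of \eqref{eq:lower}, the probability measure $e^\psi d\mu/J$ thus gives mass at most $Cn^{3/2}\exp(-cn^{1/4})$ to $\{d>\theta\}$. It follows that
\[ \frac{|J^{(k)}|}{J}\leq\frac CJ\int(1+nd)^ke^\psi d\mu\leq Cn^{k/4},\qquad k=1,2,3. \]
Hence the first three derivatives of $\log J$ are $O(n^{3/4})$. The lemma follows, since $(n-1)\kappa=ns/(1+s^2)-(\log J)'$.
\end{proof}

\subsection{Proof of parts (a) and (b)}

Put $N=n-1$. By harmonicity and rotational symmetry,
\[ U(x',s)=v-\frac{|x'|^2}{2N}v''+\frac{|x'|^4}{8N(N+2)}v''''+O(|x'|^6). \]
From $v''=-N\kappa v'$ we get
\[ v'''=(N^2\kappa^2-N\kappa')v',\qquad v''''=(-N^3\kappa^3+3N^2\kappa\kappa'-N\kappa'')v'. \]
Substitution in \eqref{eq:tauq} gives, for fixed $n$,
\[ q(x,s)=s-s^2\kappa-s^2\,\frac{2N\kappa^3+2(N-1)\kappa\kappa'-\kappa''}{2(N+2)}\,|x|^2+O(|x|^4). \]
By Lemma \ref{lem:kappa}, the coefficient of $|x|^2$ tends uniformly to $-s^3/(1+s^2)^3$, and $q(0,s)\to s/(1+s^2)$ in $C^2$. The only critical point of the last function on $[\frac14,2]$ is a non-degenerate maximum at $s=1$, with value $\frac12$. So (a) and (b) hold for the cylinder if $n$ is large.

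Fix such an $n$, and let $P$ tend to $\mathbb B$ through polytopes with the stated symmetry. Equilibrium potentials of convex bodies converge uniformly on $\R^n$ under Hausdorff convergence, as one sees by comparison with dilates. All derivatives then converge locally uniformly in the exterior. Here the convergence is also uniform in $H$. So (a) and (b) persist for $P$ close to $\mathbb B$. The Hessian in (b) is scalar by symmetry, and $s_*$ is continuous in $H$ because it is unique and non-degenerate. \qed

\subsection{Proof of part (c)}

By symmetry, $u_\tp(x',-s)=U(x',s)$ and $u_\bt(x',-s)=U(x',H-s)$. On the axis their maximum is thus at least $U(0,0,\frac54)$. A lateral reflection takes the axis to a distance at least $\frac95$ from it, and $U\leq|x'|^{3-n}$ by the maximum principle. Since $1+(\frac54)^2<(\frac95)^2$, it follows from \eqref{eq:lower} that $U(0,0,\frac54)>(\frac95)^{3-n}$ if $n$ is large and $P$ is close enough to $\mathbb B$. \qed

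\section{Proof of Theorem \ref{thm:model}}\label{sec4}

\subsection{First step: A simplex with six vertices}

The index $i$ is taken modulo $3$. We use six vertices $A_i,B_i$, and we say that $A_i$ and $B_i$ have color $i$. The six pairs $\{A_i,B_{i+1}\}$ and $\{B_i,B_{i+1}\}$ are called \emph{linked}. Let $E$ be the symmetric $6\times6$ matrix with diagonal entries $1$ at the $A_i$ and $0$ at the $B_i$, and with off-diagonal entries $2$ for linked pairs and $-2$ for all other pairs.

For small $\eta>0$ we realize the vertices as vectors in $\R^m$ with Gram matrix $I+\eta E$. Let $\Delta$ be their convex hull. For each vertex $v$ let $\lambda_v$ be a linear form that is $1$ at $v$ and $0$ at the other vertices. With $\lambda=(\lambda_v(X))_v$ we have
\begin{equation}\label{eq:norm}
|X|^2=|\lambda|^2+\eta\,\lambda^TE\lambda,\qquad X\in\Delta.
\end{equation}
In particular $|X|^2>\frac12$ on the edge between two linked vertices. We put
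\[ h=1+\tfrac\eta2,\qquad b=\sqrt{h-\tfrac12},\qquad \gamma_i=\lambda_{A_i}+\lambda_{B_i}, \]
so that $|B_i|^2<h<|A_i|^2$, and we define the open sets
\[ O_i=\left\{X\in\R^m : \max(\lambda_{B_i},\lambda_{B_{i-1}})>\max(\lambda_{A_i},\tfrac15)\right\}. \]

\begin{lemma}\label{lem:simplex}
For small $\eta$, the following hold for $X\in\Delta$.
\begin{enumerate}
\item[\rm (a)] If $X\in\overline{O_i}$, then $|X|^2<h$.
\item[\rm (b)] If $X\in\partial O_i$ and $|X|^2\geq\frac12$, then $\lambda_v>\frac35$ for some $v\in\{B_{i+1},A_{i+1},A_{i-1}\}$.
\item[\rm (c)] For every vertex $v$ we have $X\cdot(v-X)>0$ if $\frac35\leq\lambda_v\leq\frac45$, and $|X|^2>\frac12$ if $\lambda_v\geq\frac45$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose this fails along a sequence $\eta\to0$. Since $|\lambda|\leq1$, we get from \eqref{eq:norm} that $\lambda^TE\lambda\geq\frac12$ and $|\lambda|\to1$. Every limit of $\lambda$ then represents one of $A_0,A_1,A_2$. This contradicts $\max(\lambda_{B_i},\lambda_{B_{i-1}})\geq\frac15$.

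(b) Suppose this fails along a sequence $\eta\to0$, so that $\liminf|\lambda|^2\geq\frac12$. If $\lambda_{A_i}<\frac15$, then one coordinate equals $\frac15$ and none exceeds $\frac35$, which gives $|\lambda|^2\leq\frac{11}{25}$. So eventually $p=\lambda_{A_i}\geq\frac15$, and $p$ is also the coordinate of $B_i$ or of $B_{i-1}$. Then $p\leq\frac12$ and
\[ |\lambda|^2\leq2p^2+(1-2p)^2=\tfrac12-\tfrac12(1-2p)(6p-1)\leq\tfrac12. \]
It follows that $p\to\frac12$. Neither $B_i$ nor $B_{i-1}$ is linked to $A_i$, and so $\lambda^TE\lambda\to-\frac34$. Then $|X|^2<\frac12$ by \eqref{eq:norm}, a contradiction.

(c) For $\eta=0$ we have $X\cdot(v-X)=\lambda_v-|\lambda|^2\geq(1-\lambda_v)(2\lambda_v-1)$ and $|X|^2\geq\lambda_v^2$. The resulting strict inequalities persist for small $\eta$.
\end{proof}

\subsection{Second step: The model}

Fix a small $\eta$. For $\delta>0$ let $\Pi$ be a convex polytope that contains $\Delta$ in its interior and lies within distance $\delta$ of $\Delta$. Put
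\[ c_i=-h+\delta\gamma_i,\qquad i=0,1,2. \]
We take $\delta$ so small that $|X|^2<2$ and $-2<c_i<0$ on $\Pi$, and that the following hold.
\begin{enumerate}
\item[(a$'$)] $\max(c_0,c_1,c_2)<-|X|^2$ on $\Pi\cap\overline{O_i}$.
\item[(b$'$)] If $X\in\Pi\cap\partial O_i$ and $\max(c_0,c_1,c_2)\geq-|X|^2-b^2$, then $\lambda_v>\frac35$ for some $v\in\{B_{i+1},A_{i+1},A_{i-1}\}$.
\item[(c$'$)] Let $v$ have color $i$. Then $c_i>c_{i\pm1}$ on $\Pi\cap\{\lambda_v\geq\frac35\}$, and the set
\[ \{X\in\Pi : \lambda_v>\tfrac35,\ c_i>-|X|^2-b^2\} \]
is star-shaped with respect to $v$.
\end{enumerate}
These follow from Lemma \ref{lem:simplex} by compactness. For (c$'$), note that $c_i+|X|^2+b^2=|X|^2+\delta\gamma_i-\frac12$ increases in the direction of $v$ while $\frac35\leq\lambda_v\leq\frac45$, and is positive once $\lambda_v\geq\frac45$.

Next fix $X_0\in\Delta$ and write $\Pi=\bigcap_l\{\omega_l(X-X_0)\leq1\}$, with one linear form $\omega_l$, $l\geq3$, for each facet. We add the \emph{walls}
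\[ c_l(X)=1+\Lambda\,(\omega_l(X-X_0)-1),\qquad l\geq3, \]
where $\Lambda$ is large. In particular $c_l<-h$ on $\Delta$. This is a model in the sense of Definition \ref{def:model}, since $c_i$ is strictly largest at $A_i$, and $c_l$ is strictly largest in the relative interior of its facet.

\subsection{Third step: Where the selection is forced}

Suppose that $W$ is admissible. For a vertex $v$ of color $i$, the point $(v,0,b)$ lies in the cell of $\varphi_i$. We call $v$ \emph{active} if $W=\varphi_i$ at this point.

\begin{lemma}\label{lem:forced}
If $\Lambda$ is large enough, then the following hold.
\begin{enumerate}
\item[\rm (a)] $W=\varphi_{\max}$ wherever $\varphi_{\max}>\max(\varphi_0,\varphi_1,\varphi_2)$.
\item[\rm (b)] Each $A_i$ is active.
\item[\rm (c)] If $v$ is active, then $W=\varphi_{\max}$ wherever $\lambda_v>\frac35$ and $\sigma\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
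The functions \eqref{eq:phi} are distinct polynomials, so the union of the cells is dense and it is enough to consider points in a cell. By the gap principle, it suffices to join such a point within its cell to a point where $W=\varphi_{\max}$ is known.

(a) In the cell of $\varphi_\pm$ we move $Z$ to $\pm8$, where $\varphi_\pm>2$. Then we move $\sigma$ to $-2$ and use (I).

In the cell of a wall we have $c_l(X)>-2$. Along the ray $X_0+\theta(X-X_0)$, $\theta\geq1$, the function $c_l$ then has derivative at least $\Lambda-3$, and it stays above the other walls. The derivatives of the remaining members are bounded independently of $\Lambda$. So we stay in the cell until we reach $\partial\Pi$, where $c_l=1$. There we move $Z$ to $0$, then $\sigma$ to $-2$, and use (I).

(b) Since $|A_i|^2>h$, the segment $\{A_i\}\times\{0\}\times[-2,b]$ lies in the cell of $\varphi_i$, and (I) applies.

(c) By (a) and (c$'$) only the cell of $\varphi_i$ remains, where $i$ is the color of $v$. We move $Z$ to $0$, then $\sigma$ to $b$, and then $X$ along a segment to $v$. The last move stays in the cell by (c$'$), and because each affine function $c_i-c_l$ is positive at both ends.
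\end{proof}

\subsection{Fourth step: The odd cycle}

No subset of $\{B_0,B_1,B_2\}$ can be the set of active $B_i$ in the next lemma. It therefore completes the proof of Theorem \ref{thm:model}.

\begin{lemma}
$B_i$ is active if and only if $B_{i+1}$ is not active.
\end{lemma}

\begin{proof}
Suppose that $B_{i+1}$ is active, and let $D=\Pi\cap\overline{O_i}$. We claim that $W>\varphi_i$ on $\Sigma(D)$. This is clear wherever Lemma \ref{lem:forced} (a) applies. That covers the points with $X\in\partial\Pi$, those with $Z=\pm8$, and by (a$'$) those with $\sigma=0$. At any remaining point we have $X\in\partial O_i$ and
\[ \max(c_0,c_1,c_2)=\varphi_{\max}\geq-|X|^2-b^2. \]
By (b$'$), $\lambda_v>\frac35$ for an active vertex $v$ whose color is not $i$. Lemma \ref{lem:forced}~(c) and (c$'$) give $W=\varphi_{\max}>\varphi_i$, which proves the claim.

For $\sigma<b$ close to $b$, the point $(B_i,0,\sigma)$ is interior to $D'\times[0,b]$ and lies in the cell of $\varphi_i$. By (III) and the gap principle, $B_i$ is not active.

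Suppose next that $B_{i+1}$ is not active. Consider the broken line through
\[ A_i,\qquad \tfrac15A_i+\tfrac45B_{i+1},\qquad \tfrac15B_i+\tfrac45B_{i+1},\qquad B_i. \]
On this line, and on the linked edges, we have $|X|^2>\frac12$. We place them in the slice $Z=0$, $\sigma=b'$, with $b'<b$ so close to $b$ that $\varphi_\pm<-h$ on them. On the broken line $\gamma_i\geq\frac15$ and $\gamma_{i-1}=0$. So $\varphi_i$ exceeds all other members there, except possibly $\varphi_{i+1}$. We have $\varphi_{i+1}>\varphi_i$ exactly on the open part between the midpoint $p_1$ of $[A_i,B_{i+1}]$ and the midpoint $p_2$ of $[B_{i+1},B_i]$, and equality only at $p_1$ and $p_2$.

Since $A_i$ is active, $W=\varphi_i$ up to $p_1$. Between $p_1$ and $p_2$, the gap principle shows that $W$ agrees with $\varphi_i$ or $\varphi_{i+1}$. This part is joined to $(B_{i+1},0,b)$ within the cell of $\varphi_{i+1}$. As $B_{i+1}$ is not active, $W=\varphi_i$ on it.

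The hyperplane $\gamma_i=\gamma_{i+1}$ cuts a small ball around $p_2$ into two halves. On each half $W$ is one of $\varphi_i,\varphi_{i+1}$, and it is $\varphi_i$ on the half where $\varphi_i<\varphi_{i+1}$. By (II) it is $\varphi_i$ on the other half as well. The rest of the broken line lies in the cell of $\varphi_i$, and so $B_i$ is active.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec5}

\subsection{Proof of part (a)}

Fix $n\geq8$ and $P$ as in Theorem \ref{thm:prism}, and a model in $\R^m$ as in Theorem~\ref{thm:model}. We construct polytopes that depend on two small parameters $r$ and $\eps$. If all of them had skeletons, then a limit would be an admissible selection. From now on constants may depend on $n$, $P$ and the model.

\subsubsection{First step: The polytopes and their sheets}

Let $U^0$ be the equilibrium potential of $K^0=P\times[-H,0]$, with equilibrium measure $\mu^0$, and let $\tau,q,\xi$ refer to $U^0$. At $z=(x,y,t)$ with $t>0$, the angular derivative in the $(y,t)$-plane is
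\begin{equation}\label{eq:G}
G^0=tU^0_y-yU^0_t=(n-2)\int\frac{t\zeta_y-y\zeta_t}{|z-\zeta|^n}\,d\mu^0(\zeta).
\end{equation}
For $y>0$ the term $t\zeta_y$ has a non-negative integral, by the symmetry of $\mu^0$. Hence
\begin{equation}\label{eq:Gpos}
\frac{G^0}{y}\geq(n-2)\int\frac{|\zeta_t|}{|z-\zeta|^n}\,d\mu^0(\zeta)>0.
\end{equation}
As $y\to0$ the left-hand side tends to $-U^0_t\tau$, and so $\tau>0$.

The function $U^0$ continues harmonically across the top facet, with $U^0_t<0$ there by Hopf's lemma. So $\tau,q,\xi$ are smooth up to $s=0$ near the axis, with $\tau(0,0)=1$. By the symmetry of $P$,
\begin{equation}\label{eq:xi}
\xi(x,s)=\tau(0,s)\,x+O(|x|^3),\qquad 0\leq s\leq2.
\end{equation}
Put $q_*=q(0,s_*)$ and $\tau_*=\tau(0,s_*)$. By Theorem \ref{thm:prism} (a) and (b), there are $\alpha,\beta>0$, continuous in $H$, such that for bounded $X$ and $\sigma$,
\begin{equation}\label{eq:qzoom}
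q(r\alpha X,s_*+r\beta\sigma)=q_*-r^2(|X|^2+\sigma^2)+O(r^3).
\end{equation}
The error terms are uniform in $H$. For small $r>0$, the intermediate value theorem gives $H=H(r)\in[\frac32,\frac52]$ with
\begin{equation}\label{eq:H}
H/2=s_*+r\beta b,
\end{equation}
and we use this height from now on. Define
\[ \hat c_k(x)=q_*+r^2c_k\Big(\frac{x}{r\alpha\tau_*}\Big),\qquad
\ell_k(x')=\eps^2\hat c_k(x),\qquad \ell_\pm(x')=\pm\eps y, \]
and
\[ K=K_{r,\eps}=\{(x',t)\in K^0 : t\leq-\ell_j(x')\text{ for all } j\}. \]
Here $j$ runs over the indices $k$ of the model and the two signs. For small $r$ and then small $\eps$, every $\ell_j$ defines a facet, because it is positive and strictly largest somewhere. These \emph{new} facets replace the top. The other facets are the bottom and the lateral ones.

The equilibrium potential $U$ of $K$ is even in $y$. For fixed $r$ and $\eps\to0$, it tends to $U^0$ uniformly on $\R^n$, and with all derivatives locally uniformly outside $K^0$. The reflections in the new facets are
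\begin{equation}\label{eq:R}
R_j(x',-s)=(x',-s)+\frac{2(s-\ell_j(x'))}{1+|\nabla\ell_j|^2}\,(\nabla\ell_j,1).
\end{equation}
At $z=(x,\eps Y,-s)$ this reads
\begin{equation}\label{eq:Rexp}
\begin{aligned}
R_kz&=\big(x+2\eps^2s\nabla\hat c_k,\ \eps Y,\ s-2\eps^2\hat c_k(x)\big)+O(\eps^4),\\
R_\pm z&=\big(x,\ \eps(Y\pm2s),\ s-2\eps^2(s\pm Y)\big)+O(\eps^3).
\end{aligned}
\end{equation}
For every sheet we put
\[ f_j(x,Y,s)=\frac{u_j(x,\eps Y,-s)-U(x,\eps Y,s)}{-2\eps^2U^0_t(x,0,s)}. \]
We apply Taylor's formula, using $U_y=0$ on $y=0$ and $(Y\pm2s)^2-Y^2=4s(s\pm Y)$. It gives, as $\eps\to0$,
\begin{equation}\label{eq:flimit}
f_k\to\hat c_k(\xi(x,s)),\qquad f_\pm\to q(x,s)\pm\tau(x,s)Y,
\end{equation}
in $C^1$ on compact subsets of $\{s>0\}$.

Finally we pass to the window $\widetilde Q=\Pi\times[-8,8]\times[-2,2]$ by
\begin{equation}\label{eq:zoom}
x=r\alpha X,\qquad Y=r^2Z/\tau_*,\qquad s=s_*+r\beta\sigma,\qquad F_j=(f_j-q_*)/r^2.
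\end{equation}
This identifies $\widetilde Q$ with a compact subset of $K^\circ$. By \eqref{eq:xi}, \eqref{eq:qzoom} and \eqref{eq:flimit}, the new sheets satisfy
\begin{equation}\label{eq:Flimit}
\|F_j-\varphi_j\|_{C^1(\widetilde Q)}=O(r)
\end{equation}
if $\eps$ is small enough in terms of $r$.

For the bottom sheet, $2\eps^2f_\bt$ tends in $C^1$ to
\[ \frac{U^0(x,0,H-s)-U^0(x,0,s)}{-U^0_t(x,0,s)}. \]
This function vanishes at $s=H/2$, where its $s$-derivative is $2$. By \eqref{eq:H} we thus have on $\widetilde Q$, for small $r$ and then small $\eps$,
\begin{equation}\label{eq:bottom}
\partial_\sigma F_\bt>0,\qquad F_\bt\leq-\tfrac1r\ \text{ for }\sigma\leq b-r,\qquad
F_\bt\geq\tfrac1r\ \text{ for }\sigma\geq b+r.
\end{equation}
By Theorem \ref{thm:prism} (c), the lateral sheets lie below all other sheets on $\widetilde Q$.

\subsubsection{Second step: Paths to the facets}

For every $k$ choose an interior point $X_k$ of $\Pi$ where $c_k$ is strictly largest. We say that a point is \emph{joined to} $L_j$ if it lies on a path as in Lemma \ref{lem:selection} (b).

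\begin{lemma}\label{lem:paths}
For small $r$ and then small $\eps$, the following hold.
\begin{enumerate}
\item[\rm (a)] Every point of $\widetilde Q$ with $\sigma\geq b+r$ is joined to the bottom facet.
\item[\rm (b)] For every $k$, a point $(X_k+O(r),0,-2)$ is joined to $L_k$.
\item[\rm (c)] The point $(X_1,\pm8,-2)$ is joined to $L_\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality in Theorem \ref{thm:prism} (c) extends to a tube $|x'|\leq2y_1$, with $0<y_1\leq\frac1{50}$ independent of $H$. In this tube, the largest sheet of $K^0$ is $u_\tp$ for $s<H/2$ and $u_\bt$ for $s>H/2$. All new sheets tend uniformly to $u_\tp$ as $\eps\to0$. So (a) follows by moving straight down. The paths for (b) and (c) will lie in the tube at depths $s\leq s_*-2r\beta$, and so only the new sheets have to be compared on them.

Near the top we use two monotonicity properties. Since $K$ is convex and symmetric in $y$, the potential $U$ is non-increasing in $|y|$, by reflection and the maximum principle. The same holds for $U^0$. Also, by comparison with dilates, $U$ decreases strictly outside $K$ along every ray from a point of $K^\circ$. As $K$ contains the ball of radius $\frac12$ around $(0,0,-H/2)$, it follows that
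\begin{equation}\label{eq:cone}
U(w+e)<U(w)\quad\text{if } w\notin K,\ |w|\leq\tfrac1{10},\ e=(e',e_t),\ 10|e'|<e_t.
\end{equation}

(b) We follow $z=(x(s),0,-s)$, where $x(s)=r\alpha\tau_*X_k/\tau(0,s)$, with $s$ decreasing from $s_*-2r\beta$. The starting point has the required form. By \eqref{eq:xi},
\[ \hat c_j(\xi(x(s),s))=q_*+r^2c_j(X_k)+O(r^4) \]
for every index $j$ of the model. This is strictly largest for $j=k$, and then it exceeds $q_*-3r^2$. For $s\geq\frac14$, Theorem \ref{thm:prism} (a) and (b) give
\[ q(x(s),s)\leq q(0,s)\leq q(0,s_*-2r\beta)=q_*-4r^2+O(r^3). \]
For $s\leq\frac14$ we have $q\leq s\leq\frac14$, since $U^0_{yy}\leq0$ on $y=0$. By \eqref{eq:flimit}, the part $s\geq s_1$ of the path thus lies in the cell of $u_k$, for any fixed $s_1>0$ and small $\eps$.

It remains to choose $s_1$, depending on $r$. At $x=x(0)$, the function $\hat c_k$ is positive and larger than the other $\hat c_j$. Let $w_\pm$ be the projection of $R_\pm z$ onto $y=0$, so that $u_\pm(z)\leq U(w_\pm)$. By \eqref{eq:Rexp},
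\begin{align*}
R_jz-R_kz&=2\eps^2\big(s\nabla(\hat c_j-\hat c_k),\,0,\,\hat c_k(x)-\hat c_j(x)\big)+O(\eps^3),\\
w_\pm-R_kz&=2\eps^2\big(-s\nabla\hat c_k,\,0,\,\hat c_k(x)-s\big)+O(\eps^3).
\end{align*}
If $s_1$ and then $\eps$ are small, \eqref{eq:cone} applies to these vectors, with $w=R_kz$, for all $s\leq s_1$ such that $z\in K^\circ$. So the path stays in the cell of $u_k$ until it meets $\partial K$, which happens in the relative interior of $L_k$.

(c) By symmetry we consider the sign $+$. We keep $x$ fixed, increase $y$ to $y_1$, and then decrease $s$. Put $s_1=y_1/20$ and $G=tU_y-yU_t$. For $0\leq y\leq y_1$ and $s_1\leq s\leq s_*$, it follows from \eqref{eq:R} that
\[ u_\pm=U(x,y,s)\pm2\eps G(x,y,s)+O(\eps^2),\qquad u_k=U(x,y,s)+O(\eps^2). \]
Since $G$ is odd in $y$ and tends smoothly to $G^0$, we get from \eqref{eq:Gpos} that $G\geq cy$, with $c>0$ independent of $\eps$. So there is $M$ such that $u_+$ is strictly largest when $y\geq M\eps$ and $s\geq s_1$.

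For $8r^2/\tau_*\leq Y\leq M$ we use \eqref{eq:flimit}. The limit of $f_+$ is strictly largest at the starting point, because $\varphi_+>2$ there. It increases with $Y$, while the other limits do not.

Finally, for $y=y_1$ and $s\leq s_1$ we have
\[ R_kz-R_+z=2\eps(0,-s,y_1)+O(\eps^2),\qquad R_-z-R_+z=4\eps(0,-s,y_1)+O(\eps^2). \]
By \eqref{eq:cone} the path stays in the cell of $u_+$ until it meets the relative interior of $L_+$.
\end{proof}

\subsubsection{Third step: Passage to the limit}

For each small $r$, fix $\eps$ so small that all of the above holds. Suppose, for a contradiction, that each of these polytopes has a skeleton. Let $u$ be as in Lemma \ref{lem:selection}, and let $W_r$ be obtained from $u$ in the way that $F_j$ is obtained from $u_j$. This normalization preserves inequalities at every point.

By Lemmas \ref{lem:selection} and \ref{lem:paths}, $W_r$ is a selection of the $F_j$ on $\widetilde Q$, and at each point in Lemma \ref{lem:paths} it agrees with the corresponding sheet. By the gap principle it never uses a lateral sheet, and by \eqref{eq:bottom} it uses only new sheets for $\sigma\leq b-r$. In view of \eqref{eq:Flimit} and \eqref{eq:bottom} there is $C$, independent of $r$, such that
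\begin{equation}\label{eq:onesided}
\begin{gathered}
W_r \text{ is $C$-Lipschitz for }\sigma\leq b-r,\qquad W_r=F_\bt\text{ for }\sigma\geq b+r,\\
W_r+C\sigma\text{ is non-decreasing in $\sigma$ on }\widetilde Q.
\end{gathered}
\end{equation}
Along a sequence $r\to0$, the functions $W_r$ converge locally uniformly on $Q\cap\{\sigma<b\}$. The limit $W$ extends to a Lipschitz selection of \eqref{eq:phi} on $Q$. We check that it is admissible.

(I) On $\Pi\times\{0\}\times\{-2\}$ we have $\varphi_\pm\leq-4$. So the cells of the $\varphi_k$ meet this set in convex sets whose union is dense. On each of them $W=\varphi_k$, by Lemma \ref{lem:paths} (b) and the gap principle. The set $\Pi\times\{\pm8\}\times\{-2\}$ lies in the cell of $\varphi_\pm$, and there we use Lemma \ref{lem:paths} (c).

(II) Let $\varphi_j,\varphi_k$ be the two members. Take a small box around $p$ such that $\varphi_j-\varphi_k$ has a positive derivative along one of its directions and opposite signs on the two corresponding faces. For small $r$ the same holds for $F_j-F_k$, and $W_r$ is a selection of $F_j,F_k$ on the box. The sets $\{F_j>F_k\}$ and $\{F_j<F_k\}$ are connected in the box. So $W_r$ is $F_j$, $F_k$, their maximum, or their minimum. In the last case $u-u_j$ would be a non-constant subharmonic function with an interior maximum, which is impossible. Hence $W$ is $\varphi_j$, $\varphi_k$ or their maximum on the box.

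(III) Suppose that $W-\varphi_k\geq2\gamma>0$ on $\Sigma(D)$, and fix a small $\theta>0$ with $2C\theta<\gamma$. For small $r$ in our sequence, $W_r-F_k\geq\gamma$ on $\Sigma(D)\cap\{\sigma\leq b-\theta\}$. By \eqref{eq:onesided} and \eqref{eq:Flimit}, we then have $W_r>F_k$ on $\partial D'\times[b-\theta,b+\theta]$. Also $W_r=F_\bt>F_k$ for $\sigma=b+\theta$. Thus $u\neq u_k$ on the whole boundary of the compact subset of $K^\circ$ given by $D'\times[0,b+\theta]$.

Suppose that $W=\varphi_k$ at an interior point of $D'\times[0,b]$ in the cell of $\varphi_k$. For small $r$, the function $u$ then agrees at this point with $u_k$ and with no other sheet. By Lemma \ref{lem:selection} (c), a connected subset of $\{u=u_k\}$ leads from there to $\partial K$. It has to cross the boundary just considered, which is impossible.

So $W$ is admissible, contrary to Theorem \ref{thm:model}. This proves part (a). \qed

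\subsection{Proof of part (b)}

For any convex polytope put $u_{\max}=\max_ju_j$, and let $V_0=2-u_{\max}$ on $K$ and $V_0=U$ elsewhere. Up to normalization, this is the function of \cite{ELR}. It is continuous, superharmonic in $K^\circ$, and harmonic outside $K$ and across the open facets. The rest of $\partial K$ is polar. So $V_0$ is the potential of a positive measure. Its support is the set in part (b), and it lies in the null set where two sheets agree. If it did not divide $\R^n$, then the measure would be a skeleton. \qed

\subsection{Proof of part (c)}

Non-negative superharmonic functions $p$ in $K^\circ$ are extended by zero. If $p\leq1-u_{\max}$ in $K^\circ$ near a point of $\partial K$, then $U+p$ is superharmonic near that point. Indeed, $U\leq U+p\leq V_0$ there, with equality on $\partial K$.

Let $T=\bigcup_{l\geq2}T_l$ be a connected dense union of closed segments in $K^\circ$. Let $p_l$ be a multiple of the Green potential in $K^\circ$ of arclength on a slightly longer segment. Then $p_l=\infty$ on $T_l$, since $n\geq3$. By the maximum principle we can choose the multiples so that $p_l\leq1-u_{\max}$ near $\partial K$, and so that $p=\sum_{l\geq2}2^{-l}p_l$ is not identically infinite. Then $\frac12U+p=\sum_{l\geq2}2^{-l}(U+p_l)$ is superharmonic in $\R^n$.

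Take a relative interior point $z_0$ of a facet $L_1$, and a small closed ball $B$ around it near which $u_{\max}=u_1$. Let $p_0$ be a multiple of the Poisson kernel of $K^\circ$ with pole $z_0$. In $B\cap K^\circ$ the quotient $p_0/(1-u_1)$ is comparable to $|z-z_0|^{-n}$. For a small multiple, the maximum principle gives $2p_0\leq1-u_{\max}$ on $K^\circ\setminus B$. Define
\[ V=U+\min(1-u_1,\,p_0+p)\ \text{ in }K^\circ,\qquad V=U\ \text{ elsewhere}. \]
Then $V$ is superharmonic off $\partial K$, and near $B\cap\partial K$ by the first paragraph. Near the other points of $\partial K$ it lies between $U$ and the superharmonic function $\frac12(U+2p_0)+(\frac12U+p)$, with equality on $\partial K$. So $V$ is superharmonic in $\R^n$, and it is the potential of a positive measure on $K$.

Finally, $V$ is harmonic outside $K$, on a small ball around $z_0$, and on the open set $\{p>1-u_1\}$, which contains $T$. The complement of the support thus contains a connected set that is dense in $\R^n$. So this complement is connected, and the support is nowhere dense. \qed

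\end{document}
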